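\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\frsl}{\mathfrak{sl}}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
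\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Optimal bounds in reduction theory]{Optimal bounds in the reduction theory of graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thorne attached a reduction covariant to every stably graded Lie algebra. We extend it to the closed orbits in any representation of a reductive group over $\bQ$, and show that a reduced integral vector of height $X$ has coefficients $O(X^d)$, where $d$ is the largest degree of a fundamental invariant. We then determine the best possible exponent. For a stably graded Lie algebra, it is the largest weight of a Slodowy slice defined over $\bQ$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a reductive group over $\bQ$, let $V$ be a representation of $G$, and let $\Gamma \subset G(\bQ)$ be an arithmetic group preserving a lattice $V(\bZ) \subset V(\bQ)$. Choose a minimal set $I_1, \dots, I_r$ of homogeneous generators of $\bQ[V]^G$, of degrees $d_1, \dots, d_r$, and define
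\[ d = \max_i d_i, \qquad \Ht(T) = \max_i |I_i(T)|^{1/d_i} \quad (T \in V(\bR)). \]
Reduction theory aims to pick out, in the $\Gamma$-orbit of a vector $T \in V(\bZ)$, a representative whose coefficients are small in terms of $\Ht(T)$. The examples we have most in mind come from a graded semisimple Lie algebra $\frh = \oplus_{i \in \bZ/m\bZ} \frh_i$, with $\Lie G = \frh_0$ and $V = \frh_1$ \cite{Vin76}. Such a grading is called stable if the set $V^s$ of vectors with closed orbit and finite stabilizer is non-empty. Integral orbits for stable gradings often represent elements of Selmer groups of Jacobians \cite{CFS10, BG13, Tho13}.

Thorne \cite[Theorem 2.7]{Tho24} proved that, for a stable grading and $T \in V^s(\bR)$, exactly one Cartan involution $\theta_T$ of $\frh_\bR$ reverses the grading and satisfies $[T, \theta_T(T)] = 0$. This gives an equivariant map $\cR$ from $V^s(\bR)$ to the symmetric space of $G$, the reduction covariant. One calls $T$ reduced if $\cR(T)$ lies in a fundamental set built from Siegel sets. There are algorithms for finding reduced representatives \cite{Tho24, RT24}, and $\cR$ has been applied to heights of rational points \cite{LT24}. Thorne's theorem leads to the finiteness of the set of reduced integral vectors with given invariants, but it does not say how large these vectors can be.

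Bounds are known in special cases. The coefficients of a reduced quadratic form are at most a constant times its discriminant (see \cite[\S 2.1]{DO}). For binary forms there is the theory of Julia, developed further in \cite{SC03}. Fisher \cite{Fis12} treated genus one models of degree $2$, $3$ and $4$. He obtained representatives of size $O(\Ht(T)^d)$ for Selmer elements, and smaller ones for non-trivial elements. For a general representation, Daw and Orr \cite[Theorem 1.1]{DO} proved a polynomial version of the finiteness theorem of Borel and Harish-Chandra \cite[Lemma 5.4]{BHC62}. Their exponent is ineffective, and it applies to one real orbit and its images under automorphisms of the representation. As they point out, this does not allow one to compare all closed orbits.

We treat all closed orbits in all representations, defining $\cR(T)$ to be the set of points of the symmetric space at which $T$ is shortest. The first main result (Theorem \ref{thm_bound}) attaches to each non-zero $T \in V(\bQ)$ with closed orbit a rational number $\kappa(T)$, depending only on $\bQ^\times G(\bQ) T$, such that
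\[ \| T \| \leq C \Ht(T)^{\kappa(T)}, \qquad 1 \leq \kappa(T) \leq d, \]
whenever $T$ is integral and reduced. The constant $C$ does not depend on $T$; in particular, nothing is lost near the discriminant locus. For every $T$, the exponent $\kappa(T)$ is attained by a sequence of reduced integral vectors in $\bQ^\times G(\bQ) T$.

The second main result (Theorem \ref{thm_slices}) computes the optimal exponent for every stable grading over $\bQ$. A graded $\frsl_2$-triple $(e, h, f)$ determines a Slodowy slice $S = e + Z_V(f)$, which carries a contracting action; let $w(S)$ be its largest weight. We show that $\kappa(T) \leq w(S)$ for some slice $S$ meeting the rational orbit of $T$, and that
\[ \max \{ w(S) \mid S \text{ a slice defined over } \bQ \} \]
is the least exponent valid for all reduced stable integral vectors. It equals $d$ if $V(\bQ)$ contains a regular nilpotent element. For example, the matrices returned by the algorithm of \cite{Tho24} for $\SO_{2g+1}$ have entries $O(\Ht(T)^{2g+1})$, or $O(\Ht(T)^{2g})$ away from the distinguished orbits, and neither exponent can be lowered.

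The existence of $\cR$ in this generality follows at once from the Kempf--Ness theorem, and the idea of comparing integrality with weights on a Siegel set is that of \cite{BHC62}. What makes the bounds sharp is the following observation. The linear form given by inner product with $T$, taken at the point $\cR(T)$, is a linear combination of the differentials $dI_i(T)$. Integrality forces the components of very negative weight to vanish, and the observation then forces those of very positive weight to vanish too.

Our optimality statements concern reduced vectors. The shortest vector in a $\Gamma$-orbit can be shorter than the reduced ones (compare \cite{LM16, HS19}), and we do not determine its size in general.

\subsection{Outline}
We construct the covariant in \S \ref{sec_covariant} and compare it with Thorne's. The two main theorems are proved in \S \ref{sec_bound} and \S \ref{sec_slices}. We work out the case of self-adjoint operators in \S \ref{sec_operators}, and that of genus one models of degree $5$ in \S \ref{sec_quintics}.

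\subsection{Notation}
Reductive groups are connected. Lie algebras are written in gothic letters, base extension by a subscript, and stabilizers and centralizers as $Z_G(\cdot)$, $Z_\frg(\cdot)$. We say that $T$ has closed orbit if $G(\bC) T$ is Zariski closed. We assume that $\bQ[V]^G \neq \bQ$, since otherwise the only closed orbit is $\{0\}$. Constants, including those implied by $\ll$ and $\asymp$, depend only on $G$, $V$, $\Gamma$, $V(\bZ)$, the $I_i$, and the choices made in \S \ref{subsec_minimal} and \S \ref{subsec_siegel}, unless we say otherwise.

\section{The reduction covariant}\label{sec_covariant}

We recall what we need about minimal vectors, and then introduce the linear form on which all of our estimates depend.

\subsection{Background on minimal vectors}\label{subsec_minimal}
Fix a maximal $\bQ$-split torus $A \subset G$ and a Cartan involution $\theta$ of $G_\bR$ acting on $A_\bR$ by inversion \cite[Theorem 3.12]{AT18}. Let $K = G(\bR)^\theta$ and $X = G(\bR)/K$. By averaging over the compact group $U = \{ g \in G(\bC) \mid \theta(g) = \overline{g} \}$, we can choose an inner product $\langle \cdot, \cdot \rangle$ on $V(\bR)$ for which the adjoint of $g$ is $\theta(g)^{-1}$. The weight spaces of $A$ are then orthogonal. Each $x = gK \in X$ gives another inner product $\langle v, v' \rangle_x = \langle g^{-1} v, g^{-1} v' \rangle$. A vector $v \in V(\bR)$ is called minimal if $\| g v \| \geq \| v \|$ for all $g \in G(\bR)$.

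\begin{proposition}\label{prop_KN}
Let $v \in V(\bR)$.
\begin{enumerate}
\item $v$ is minimal if and only if $\langle v, Y v \rangle = 0$ for all $Y \in \frg_\bR$.
\item $G(\bR) v$ contains a minimal vector if and only if $v$ has closed orbit. Its minimal vectors then form a single $K$-orbit.
\item If $v$ is minimal, then $Z_G(v)(\bC)$ fixes the linear form $\langle v, \cdot \rangle$. If $v$ is also stable, then $Z_G(v)(\bR) \subset K$.
\item We have $\Ht(v) \ll \| v \|$. If $v$ is minimal, then $\Ht(v) \asymp \| v \|$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first two parts are the real form of the Kempf--Ness theorem \cite{KN79}, \cite[Theorems 4.3, 4.4]{RS90}, together with the fact that $G(\bR) v$ is closed exactly when $G(\bC) v$ is \cite[Proposition 2.3]{BHC62}, \cite{Bir71}.

For the third part, extend the inner product to a $U$-invariant Hermitian product on $V(\bC)$. Write $g \in Z_G(v)(\bC)$ as $k \exp(Y)$, with $k \in U$ and $Y \in i \Lie U$. The function $t \mapsto \| \exp(tY) v \|^2$ is strictly convex unless $Yv = 0$. It has derivative $0$ at $t = 0$, by (1), and takes the same value at $0$ and $1$. Hence $Yv = 0$ and $kv = v$. So the adjoint $\exp(Y) k^{-1}$ of $g$ fixes $v$, which means that $g$ fixes $\langle v, \cdot \rangle$. If $v$ is stable, then $Yv = 0$ forces $Y = 0$, so $g \in U$.

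The minimal unit vectors form a compact set, by (1). The function $\Ht$ does not vanish on this set, by (2), because invariants separate closed orbits. The last part follows by homogeneity.
\end{proof}

\begin{defn}
Let $T \in V(\bR)$ have closed orbit. Its reduction covariant is
\[ \cR(T) = \{ gK \in X \mid g^{-1} T \text{ is minimal} \}. \]
For $x \in \cR(T)$, we set $\phi(T) = \langle T, T \rangle_x$ and $T^\dagger = \langle T, \cdot \rangle_x \in V^\ast(\bR)$.
\end{defn}

By Proposition \ref{prop_KN}, $\cR(T)$ is a single orbit of $Z_G(T)(\bR)$, and a single point if $T$ is stable. The same proposition shows that $\phi(T)$ and $T^\dagger$ do not depend on $x$, that $\phi(T) \asymp \Ht(T)^2$, and that
\begin{equation}\label{eqn_conormal}
T^\dagger(Y T) = 0 \quad \text{for all } Y \in \frg_\bR.
\end{equation}
For $g \in G(\bR)$ and $t \in \bR^\times$ we have $\cR(tgT) = g \cR(T)$ and $(tgT)^\dagger = t g T^\dagger$.

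\begin{proposition}\label{prop_dagger}
\begin{enumerate}
\item If $T \in V(\bR)$ has closed orbit, then $T^\dagger$ lies in the span of $dI_1(T), \dots, dI_r(T)$.
\item The function $\phi$ is smooth on $V^s(\bR)$, and $d\phi(T) = 2 T^\dagger$ there.
\end{enumerate}
\end{proposition}

\begin{proof}
The first part can be read off from Luna's slice theorem \cite{Lun73}, but here is a direct argument. Let $\cJ \subset \bC[V]$ be the ideal of the smooth closed subvariety $G(\bC) T$. By (\ref{eqn_conormal}) and Proposition \ref{prop_KN}(3), the map $gT \mapsto g T^\dagger$ is a well-defined invariant section of its conormal bundle, that is, an element of $(\cJ/\cJ^2)^G$. As $G$ is reductive, this element lifts to some $I \in \cJ^G$. Then $dI(T) = T^\dagger$. Since $I$ is a polynomial in the $I_i$, the chain rule gives the result.

For the second part we may work near a stable vector $T$ which is minimal. Let $\frp \subset \frg_\bR$ be the $(-1)$-eigenspace of $\theta$, so that $Y \mapsto \exp(-Y) K$ is a diffeomorphism $\frp \to X$. The function $Y \mapsto \| \exp(Y) T \|^2$ has a critical point at $0$, with positive definite Hessian $4 \| Y T \|^2$. By the implicit function theorem, for $v$ near $T$ the function $x \mapsto \langle v, v \rangle_x$ has a critical point $x(v)$ depending smoothly on $v$. Proposition \ref{prop_KN}(1) shows that $x(v) \in \cR(v)$, so $\phi(v) = \langle v, v \rangle_{x(v)}$. When we differentiate this identity, the variation of the critical point $x(v)$ contributes nothing.
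\end{proof}

\subsection{Application to graded Lie algebras}\label{subsec_graded}
Let $\frh = \oplus_{i \in \bZ/m\bZ} \frh_i$ be a graded semisimple Lie algebra over $\bQ$, with Killing form $(\cdot, \cdot)_\frh$. Its associated pair $(G, V)$ consists of the identity component $G$ of the group of graded automorphisms, and $V = \frh_1$. We identify $\frg$ with $\frh_0$.

Suppose that the grading is stable. By \cite[Theorem 2.7]{Tho24}, there is a Cartan involution $\theta_\frh$ of $\frh_\bR$ sending each $\frh_{i, \bR}$ to $\frh_{-i, \bR}$. After conjugating by $G(\bR)$, we can assume that it induces $\theta$ on $G_\bR$. We may then take $\langle v, v' \rangle = -(v, \theta_\frh v')_\frh$. For $x = gK$, put $\theta_x = g \theta_\frh g^{-1}$.

\begin{proposition}
With these choices, if $T \in V^s(\bR)$ and $\cR(T) = \{ x \}$, then $\theta_x$ is Thorne's involution $\theta_T$.
\end{proposition}

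\begin{proof}
For $Y \in \frg_\bR$ we have $0 = \langle [Y, T], T \rangle_x = -(Y, [T, \theta_x T])_\frh$. The element $[T, \theta_x T]$ lies in $\frg_\bR$, on which the Killing form is non-degenerate, so it is zero. Since $\theta_x$ reverses the grading, it has the properties characterizing $\theta_T$.
\end{proof}

The covariant of \cite{Tho24} is therefore the image of $\cR$ in the space $X_G$ of Cartan involutions of $G_\bR$. If $G$ is semisimple, then $X = X_G$. If the maximal $\bR$-split central torus of $G$ lies in $A$, then the Siegel sets below are pulled back from $X_G$, and the two covariants give the same notion of reducedness. In the remaining cases we need the finer space $X$, because the centre of $\Gamma$ is infinite and acts trivially on $X_G$.

\section{The size of reduced vectors}\label{sec_bound}

In this section $(G, V)$ is arbitrary.

\subsection{Background on Siegel sets}\label{subsec_siegel}
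Fix a minimal parabolic $\bQ$-subgroup $P = Z_G(A) N$, with unipotent radical $N$. Let $\fra^+ \subset \fra_\bR$ be the cone on which the roots of $A$ in $\Lie N$ are non-negative. By a Siegel set we mean a set $\frS = \omega \exp(\fra^+) K / K \subset X$, where $\omega \subset P(\bR)$ is compact. We use two facts \cite[Theorems 13.1, 15.4]{Bor19}:
\begin{itemize}
\item There are a Siegel set $\frS$ and a finite set $\Sigma \subset G(\bQ)$ with $\Gamma \Sigma \frS = X$.
\item (The Siegel property.) For any Siegel set $\frS'$ and any $q \in G(\bQ)$, only finitely many $\gamma \in \Gamma$ satisfy $\gamma \frS' \cap q \frS' \neq \emptyset$.
\end{itemize}
Fix such $\frS$ and $\Sigma$, and any subset $\cF \subset \Sigma \frS$ with $\Gamma \cF = X$. We say that $T \in V(\bR)$ is \emph{reduced} if it has closed orbit and $\cR(T)$ meets $\cF$. Every vector with closed orbit is $\Gamma$-conjugate to a reduced one.

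\subsection{The exponent of a rational orbit}
By a \emph{weighting} we mean an element $\lambda \in \frg_\bR$ lying in the real Lie algebra of a $\bQ$-split torus of $G$. Every weighting is $G(\bQ)$-conjugate to an element of $\fra^+$. We write $V^\lambda_s$ for the $s$-eigenspace of $\lambda$ in $V$, which is defined over $\bQ$, and $V^\lambda_{\geq s}$, $V^\lambda_{> s}$ for the evident sums of eigenspaces. For a non-zero linear form $\xi$ on $V(\bR)$, let
\[ \tau_\lambda(\xi) = \max \{ s \mid \xi(V^\lambda_s) \neq 0 \}. \]
If $\lambda \in \fra^+$, then $P$ preserves each $V^\lambda_{\geq s}$, so $\tau_\lambda$ is $P(\bR)$-invariant. Since the eigenspaces of $\lambda$ are then orthogonal, we get, for $p \in P(\bR)$ and $T_0 \neq 0$ minimal,
\begin{equation}\label{eqn_top}
\tau_\lambda((p T_0)^\dagger) = \text{the largest eigenvalue of } \lambda \text{ occurring in } T_0.
\end{equation}

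\begin{defn}
Let $T \in V(\bQ)$ be non-zero, with closed orbit. A weighting $\lambda$ is admissible for $T$ if $T \in V^\lambda_{\geq -1}$. We define
\[ \kappa(T) = 1 + \sup \{ \tau_\lambda(T^\dagger) \mid \lambda \text{ admissible for } T \}, \]
and call an admissible weighting optimal if it attains this supremum.
\end{defn}

The number $\kappa(T)$ depends only on $\bQ^\times G(\bQ) T$.

\begin{lemma}\label{lem_kappa}
The number $\kappa(T)$ is rational, and $1 \leq \kappa(T) \leq d$. The elements of $\fra_\bR$ that are $G(\bQ)$-conjugate to an optimal weighting form a non-empty finite union of rational polyhedra.
\end{lemma}

\begin{proof}
Taking $\lambda = 0$ gives $\kappa(T) \geq 1$. Let $\lambda$ be admissible, and let $y_j$ be coordinates dual to a basis of eigenvectors, with eigenvalues $s_j$. Since $I_i$ is invariant, the $s_j$ sum to zero over the $d_i$ factors of each of its monomials. If $(\partial I_i / \partial y_j)(T) \neq 0$, then some monomial consists of $y_j$ and $d_i - 1$ further factors which are non-zero at $T$. These factors have eigenvalue at least $-1$, so $s_j \leq d_i - 1$. Thus every $dI_i(T)$ vanishes on $V^\lambda_{> d-1}$. By Proposition \ref{prop_dagger}(1), so does $T^\dagger$. This proves that $\kappa(T) \leq d$.

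For $g \in G(\bQ)$, let $\Phi_g$ be the set of weights of $A$ occurring in $gT$, and let $\Psi_g$ be the set of weights on whose weight space $g T^\dagger$ is non-zero. There are finitely many possible pairs $(\Phi_g, \Psi_g)$. Hence $\kappa(T) - 1$ is the largest of the values of finitely many rational linear programs: for $\psi \in \Psi_g$, maximize $\psi(\lambda)$ over those $\lambda \in \fra_\bR$ with $\chi(\lambda) \geq -1$ for all $\chi \in \Phi_g$. Each of these is feasible and bounded, so has a rational value, attained on a rational polyhedron.
\end{proof}

\begin{theorem}\label{thm_bound}
Let $V$ be a representation of a reductive group $G$ over $\bQ$.
\begin{enumerate}
\item There is a constant $C$ such that every non-zero reduced $T \in V(\bZ)$ satisfies
\[ \| T \| \leq C \Ht(T)^{\kappa(T)}. \]
In particular $\| T \| \ll \Ht(T)^d$, and every integral vector with closed orbit is $\Gamma$-conjugate to one satisfying this bound.
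\item Let $T \in V(\bQ)$ be non-zero, with closed orbit. Then there are $c(T) > 0$ and reduced vectors $T_n \in V(\bZ) \cap \bQ^\times G(\bQ) T$ such that $\Ht(T_n) \to \infty$ and
\[ \| T_n \| \geq c(T) \Ht(T_n)^{\kappa(T)}. \]
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the upper bound. Choose a lattice $\Lambda \subset V(\bQ)$ which contains $q^{-1} V(\bZ)$ for each $q \in \Sigma$, and is the sum of its intersections with the weight spaces of $A$. After replacing $T$ by some $q^{-1} T$, we can assume that
\[ T = p \exp(\nu) T_0 \in \Lambda, \qquad p \in \omega, \quad \nu \in \fra^+, \quad T_0 \text{ minimal}. \]
The numbers $I_i(T)$ have bounded denominators and are not all zero, so $\| T_0 \| \gg \Ht(T) \gg 1$.

Let $c_1$ be the least length of a non-zero vector of $\Lambda$, and let $c_2$ bound the operator norms of the elements of $\omega$. Let $s$ and $s'$ be the smallest and largest eigenvalues of $\nu$ occurring in $T_0$, and let $T_{0, s}$ be the component of $T_0$ in $V^\nu_s$. The element $p$ acts invertibly on $V^\nu_{\geq s} / V^\nu_{> s}$. So the component of $T$ in $V^\nu_s$ is non-zero, and equals that of $e^s p T_{0, s}$. This component lies in $\Lambda$, and therefore $c_1 \leq c_2 e^s \| T_0 \|$. For a sufficiently large constant $c_3$, we obtain
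\begin{equation}\label{eqn_low}
s \geq -L, \qquad \text{where } L = \log (c_3 \| T_0 \|) > 0.
\end{equation}
It follows that $\nu / L$ is admissible for $T$. By (\ref{eqn_top}), $s' = \tau_\nu(T^\dagger) \leq (\kappa(T) - 1) L$. Hence
\[ \| T \| \leq c_2 e^{s'} \| T_0 \| \leq c_2 c_3^{\kappa(T) - 1} \| T_0 \|^{\kappa(T)}. \]
Since $\| T_0 \| \asymp \Ht(T) \gg 1$ and $1 \leq \kappa(T) \leq d$, this proves the first part.

We turn to the lower bound, in which constants may depend on $T$. By Lemma \ref{lem_kappa}, we may conjugate $T$ by $G(\bQ)$ so that it has a rational optimal weighting $\lambda \in \fra^+$. Choose an integer $b \geq 1$ such that $b \lambda$ is the derivative of a cocharacter $\mu$ of $A$. Scale $T$ so that its component in each $V^\lambda_s$ lies in $V(\bZ)$. For an integer $n \geq 1$, the operator $n^b \mu(n)$ acts on $V^\lambda_s$ by $n^{b(1+s)}$, which is an integer when $s \geq -1$. Thus $T_n' = n^b \mu(n) T$ lies in $V(\bZ)$, and $\Ht(T'_n) = n^b \Ht(T)$.

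Since $G(\bR) = P(\bR) K$, we can write $T = u z T_0$ with $u \in N(\bR)$, $z \in Z_G(A)(\bR)$ and $T_0$ minimal. The group $\Gamma \cap N(\bQ)$ is cocompact in $N(\bR)$, so it contains elements $\gamma_n$ such that $u_n = \gamma_n \mu(n) u \mu(n)^{-1}$ stays in a compact set. Then
\[ \gamma_n T_n' = u_n z \mu(n) \cdot n^b T_0. \]
By (\ref{eqn_top}), the eigenvalue $\kappa(T) - 1$ of $\lambda$ occurs in $T_0$, so $\| \gamma_n T_n' \| \gg n^{b \kappa(T)}$. The points $x_n = u_n z \mu(n) K \in \cR(\gamma_n T_n')$ lie in a fixed Siegel set, which we may take to contain $\frS$. Choose $\gamma_n' \in \Gamma$ with $\gamma_n' x_n \in \cF$. By the Siegel property, the $\gamma_n'$ lie in a finite set. The vectors $T_n = \gamma_n' \gamma_n T_n'$ are as required.
\end{proof}

\begin{remark}
In the generality of Theorem \ref{thm_bound}, the exponent $d$ cannot be lowered by using some other notion of reducedness. If $G$ is the diagonal torus of $\SL_m$, acting on $\bQ^m$, then $d = m$ and $\Gamma$ is finite, while $(1, \dots, 1, n)$ has height $\asymp n^{1/m}$.
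\end{remark}

In \cite{BHC62} and \cite{DO}, the base vector is not required to be minimal, but only to have a $\theta$-stable stabilizer. Our argument covers this case too, with a different exponent. It shows that the constants in \cite[Theorem 1.1]{DO} can be chosen uniformly over all closed orbits.

\begin{proposition}
There is an integer $D$, depending only on $(G, V)$, with the following property. If $v \in V(\bR)$ has closed orbit and $Z_{\frg_\bR}(v)$ is $\theta$-stable, then every $T \in V(\bZ) \cap \omega \exp(\fra^+) K v$ satisfies $\| T \| \ll \| v \|^{D+1}$.
\end{proposition}

\begin{proof}
Let $n_0$ bound the number of components of the stabilizer of a point of $V(\bC)$. Choose $D$ so that, for $1 \leq j \leq n_0$, the $\bC[V]^G$-module of equivariant polynomial maps $V_\bC \to \Sym^j V_\bC^\ast$ is generated in degrees at most $D$.

We may assume $v \neq 0$. Write $T = p \exp(\nu) T_0$ with $p \in \omega$, $\nu \in \fra^+$ and $T_0 \in K v$, and define $s$, $s'$, $L$ as in the previous proof. The derivation of (\ref{eqn_low}) did not use minimality, so $s \geq -L$. The hypothesis on the stabilizer implies that $\xi = \langle T_0, \cdot \rangle$ is fixed by the identity component of $Z_G(T_0)$. Its orbit under $Z_G(T_0)(\bC)$ therefore has $n \leq n_0$ elements. Let $\sigma_j \in \Sym^j V^\ast_\bC$ be their elementary symmetric functions.

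Each $\sigma_j$ is fixed by $Z_G(T_0)$. As the orbit of $T_0$ is closed and $G$ is reductive, $\sigma_j$ is the value at $T_0$ of an equivariant polynomial map, which we can take to have degree at most $D$. So the eigenvalues of $\nu$ occurring in $\sigma_j$ are at least $-DL$. The least eigenvalue occurring in $\xi^k$ is $-k s'$. The relation $\xi^n = \sum_{j \geq 1} (-1)^{j-1} \sigma_j \xi^{n-j}$ now gives $j s' \leq DL$ for some $j \geq 1$. Hence $\| T \| \leq c_2 e^{s'} \| T_0 \| \ll \| v \|^{D+1}$.
\end{proof}

\section{The optimal exponent for a graded Lie algebra}\label{sec_slices}

Let $(G, V)$ be the pair associated to a $\bZ/m\bZ$-graded semisimple Lie algebra $\frh$ over $\bQ$. The results of this section hold for any inner product as in \S \ref{subsec_minimal}.

By a graded triple we mean rational elements $e \in \frh_1$, $h \in \frh_0$, $f \in \frh_{-1}$ with $[h, e] = 2e$, $[h, f] = -2f$ and $[e, f] = h$. We allow $e = h = f = 0$. Put $Z_V(f) = Z_\frh(f) \cap V$. The representation theory of $\frsl_2$ gives an $h$-stable decomposition
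\begin{equation}\label{eqn_transverse}
V = [\frg, e] \oplus Z_V(f).
\end{equation}

\begin{defn}
The slice of a graded triple $(e, h, f)$ is $S = e + Z_V(f)$. Its weights are the numbers $1 + s$, where $s$ is an eigenvalue of $-h/2$ on $Z_V(f)$. We write $w(S)$ for the largest weight (and put $w(S) = 1$ if $S$ is a point).
\end{defn}

By (\ref{eqn_transverse}), the action map $G \times S \to V$ is a submersion at $(1, e)$. In particular, $G \cdot S$ is Zariski dense in $V$.

\begin{theorem}\label{thm_slices}
\begin{enumerate}
\item Let $T \in V(\bQ)$ be non-zero, with closed orbit. Then there is a slice $S$ meeting $G(\bQ) T$ such that $\kappa(T) \leq w(S)$.
\item Suppose that the grading is stable, and let $S$ be a slice. Then there is a non-empty open subset of $S(\bR)$ whose rational points $T$ are all stable and satisfy $\kappa(T) \geq w(S)$.
\item Suppose that the grading is stable, and let $w = \max_S w(S)$. Then every reduced $T \in V(\bZ)$ satisfies $\| T \| \ll \Ht(T)^w$. No smaller exponent is valid for all reduced stable $T \in V(\bZ)$.
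\item If $S$ is the slice of a triple in which $e$ is regular in $\frh$, then $w(S) = d$. Thus $w = d$ in (3) whenever $V(\bQ)$ contains a regular nilpotent element.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, we show that some optimal weighting has the form $-h/2$. The Killing form is rational and positive definite on $\fra_\bR$. So Lemma \ref{lem_kappa} gives an optimal weighting $\lambda \in \frg$ for which $(\lambda, \lambda)_\frh$ is least among all optimal weightings. Let $e$ be the component of $T$ in $V^\lambda_{-1}$, which may be zero. It is nilpotent, and homogeneous for the grading of $\frh$ by $\bZ/m\bZ \times \bQ$ whose second factor records the eigenvalue of $\ad \lambda$. By the graded Jacobson--Morozov theorem, it lies in a graded triple $(e, h, f)$ with $[\lambda, h] = 0$. (Take any $\frsl_2$-triple through $e$, and let $h$ be the degree zero part of its middle element. Then $h \in [e, \frh]$ and $[h, e] = 2e$, and the unique $f$ completing $e, h$ to a triple is homogeneous.)

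As in the theory of good gradings \cite{EK05}, consider $\eta = \lambda + h/2$. We have $[\eta, e] = 0$, and so $(\eta, h)_\frh = ([\eta, e], f)_\frh = 0$. The commuting elements $\lambda$ and $h$ lie in the Lie algebra of a common $\bQ$-split torus, so $\lambda_t = \lambda + t \eta$ is a weighting for each $t \in \bR$. It is admissible when $|t|$ is small, because $[\lambda_t, e] = -e$ and $T - e \in V^\lambda_{> -1}$. The function $t \mapsto \tau_{\lambda_t}(T^\dagger)$ is a maximum of finitely many affine functions, hence convex. It has a local maximum at $t = 0$, so is constant near $0$. Thus $\lambda_t$ is optimal for small $|t|$. Since
\[ (\lambda_t, \lambda_t)_\frh = \tfrac14 (h, h)_\frh + (1+t)^2 (\eta, \eta)_\frh, \]
the choice of $\lambda$ forces $\eta = 0$. Therefore $\lambda = -h/2$.

Let $S$ be the slice of this triple, and let $s = \tau_\lambda(T^\dagger) = \kappa(T) - 1$. If $Y \in \frg$ has eigenvalue $s + 1$ for $\ad \lambda$, then $[Y, T - e] \in V^\lambda_{> s}$. By (\ref{eqn_conormal}),
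\[ T^\dagger([Y, e]) = T^\dagger([Y, T]) = 0. \]
Since $T^\dagger$ does not vanish on $V^\lambda_s$, we deduce from (\ref{eqn_transverse}) that $Z_V(f) \cap V^\lambda_s \neq 0$. Hence $\kappa(T) \leq w(S)$.

To move $T$ into $S$ we use Kostant's argument. Let $s > -1$ be any eigenvalue of $\lambda$, and suppose that the components of $T - e$ of eigenvalue less than $s$ lie in $Z_V(f)$. Write the component of eigenvalue $s$ as $z + [Y, e]$, with $z \in Z_V(f)$ and $Y \in \frg$ of eigenvalue $s + 1 > 0$. The element $\exp(-\ad Y) \in G(\bQ)$ replaces this component by $z$ and leaves the lower ones unchanged. By induction, $G(\bQ) T$ meets $S$.

We now prove the second part. Let $\pi : V \to B = \Spec \bQ[V]^G$ be the quotient map. As the grading is stable, $\dim B = \dim V - \dim G$, and $V^s$ is the preimage of a dense open subset of $B$. The map $S \to B$ is dominant, so $S$ is not a point. Let $\lambda = -h/2$, and choose an eigenvector $y \in Z_V(f)$ of $\lambda$ with eigenvalue $w(S) - 1$. We have $S \subset V^\lambda_{\geq -1}$, and $T \mapsto T^\dagger$ is continuous on $V^s(\bR)$ by Proposition \ref{prop_dagger}(2). So it is enough to find one stable $T \in S(\bR)$ with $T^\dagger(y) \neq 0$.

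We first show that $\pi|_S$ is not constant in the direction $y$, using a dimension count as in \cite{Pan94}. Working over $\bC$, let
\[ \cC = \{ (v, \xi) \in V \times V^\ast \mid \xi([\frg, v]) = 0 \}. \]
Every irreducible component of $\cC$ has dimension at least $2 \dim V - \dim G = \dim V + \dim B$. Each fibre of $\pi$ consists of finitely many orbits \cite[Theorem 4]{Vin76}. So each fibre of $\cC \to B$ is a finite union of conormal bundles of orbits, and has dimension $\dim V$. It follows that every component of $\cC$ dominates $B$. Hence the pairs $(v, \xi)$ with $v$ stable form a dense Zariski open subset of $\cC$, which is then also dense in the complex topology.

By (\ref{eqn_transverse}), there is a point $(e, \xi) \in \cC$ with $\xi(y) = 1$. Write it as a limit of points $(v_n, \xi_n) \in \cC$ with $v_n$ stable. Since $G \times S \to V$ is a submersion at $(1, e)$, we can translate these by elements of $G(\bC)$ tending to $1$, and so assume that $v_n \in S(\bC)$. For large $n$ we have $\xi_n(y) \neq 0$, and so $y \notin [\frg, v_n]$. The set
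\[ \{ v \in S \cap V^s \mid y \notin [\frg, v] \} \]
is therefore non-empty. It is Zariski open in $S$, as $\dim [\frg, v]$ is constant on $V^s$. By generic smoothness, $\ker d\pi_v = [\frg, v]$ on a dense $G$-invariant open subset of $V^s$, and this subset meets $S$ because $G \cdot S$ is dense. As $S$ is an affine space, we can find a stable $v \in S(\bR)$ with $d\pi_v(y) \neq 0$.

One of the polynomials $t \mapsto I_i(v + ty)$ is thus non-constant, and $v + ty$ is stable for all but finitely many $t$. Hence $\phi(v + ty) \asymp \Ht(v + ty)^2 \to \infty$ as $t \to \infty$. By Proposition \ref{prop_dagger}(2), the derivative of $\phi(v + ty)$ is $2 (v + ty)^\dagger(y)$. This must be non-zero for some large $t$, which proves the second part.

The third part follows from the first two and Theorem \ref{thm_bound}.

Finally, suppose that $e$ is regular. By Kostant's theorem \cite{Kos63}, every polynomial function on $e + Z_\frh(f)$ is the restriction of an invariant polynomial on $\frh$. So the restriction map $\bQ[V]^G \to \bQ[S]$ is surjective. It is injective because $G \cdot S$ is dense. For $t > 0$, the map $v \mapsto t \exp(-\tfrac12 (\log t) \ad h) v$ preserves $S(\bR)$, acts on $Z_V(f)$ with the weights of $S$, and multiplies $I_i$ by $t^{d_i}$. The degrees of a minimal set of homogeneous generators of a graded algebra are well defined, so the weights of $S$ are the $d_i$. Thus $w(S) = d$. The last assertion follows, since $w \leq d$ by (2) and Lemma \ref{lem_kappa}.
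\end{proof}

The slices with $e$ regular are the Kostant sections. In applications to descent they correspond to trivial Selmer elements, and the remaining orbits satisfy a better bound.

\begin{corollary}
Suppose that $\frh_\bC$ is simple, of one of the types below. Let $T \in V(\bZ)$ be reduced, and suppose that $G(\bQ) T$ meets no Kostant section. Then $\| T \| \ll \Ht(T)^{d'}$, with $d'$ as shown. (The last row gives $d$ for a stable $\bZ/2\bZ$-grading.)
\[
\begin{array}{c|ccccc}
 & A_n \ (n \geq 2) & D_n \ (n \geq 4) & E_6 & E_7 & E_8 \\ \hline
d' & n & 2n-4 & 9 & 14 & 24 \\
d & n+1 & 2n-2 & 12 & 18 & 30
\end{array}
\]
\end{corollary}

\begin{proof}
For any triple, the largest eigenvalue of $\ad h$ on $\frh$ is the largest $j$ with $(\ad e)^j \neq 0$. For the subregular orbit, the weighted Dynkin diagrams \cite{CM93} show that this is $2d' - 2$. A nilpotent $e$ that is not regular lies in the closure of the subregular orbit, so satisfies $(\ad e)^{2d'-1} = 0$. Its slice therefore has $w(S) \leq d'$. Now apply Theorem \ref{thm_slices}(1) and Theorem \ref{thm_bound}(1).
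\end{proof}

\section{Example: Self-adjoint linear operators}\label{sec_operators}

Let $W$ be a $\bQ$-vector space of dimension $n \geq 3$ with a non-degenerate symmetric bilinear form $(\cdot, \cdot)$. The skew-adjoint and self-adjoint operators define a stable $\bZ/2\bZ$-grading of $\frh = \frsl(W)$. The invariants are generated by the coefficients of the characteristic polynomial, so $d = n$ and $\Ht(T)$ is comparable to the spectral radius of $T$. The stable operators are those with distinct eigenvalues.

\begin{proposition}\label{prop_witt}
If $W$ has Witt index $\ell$, then the optimal exponent is $w = \min(n, 2\ell + 1)$.
\end{proposition}

\begin{proof}
Let $(e, h, f)$ be a graded triple, with slice $S$, and let $k$ be the size of the largest Jordan block of $e$. The eigenvalues of $-h/2$ on $V$ are at most $k - 1$. If $k \geq 2$, this value is attained on $f^{k-1} \in Z_V(f)$. So $w(S) = k$. The eigenspaces of $h$ in $W$ with positive eigenvalue span an isotropic subspace of dimension at least $\lfloor k/2 \rfloor$, so $k \leq 2\ell + 1$.

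Conversely, let $k = \min(n, 2\ell + 1)$. Then $W$ contains $k$ vectors whose Gram matrix is a non-zero multiple of the antidiagonal identity matrix. The shift operator on these vectors, extended by zero on their orthogonal complement, is a self-adjoint nilpotent with a block of size $k$.
\end{proof}

For stable $T \in V(\bQ)$, let $k(T)$ be the least $k$ such that the quadrics
\begin{equation}\label{eqn_quadrics}
(v, v) = (v, Tv) = \dots = (v, T^{k-1} v) = 0
\end{equation}
have no common zero in $\bP(W)(\bQ)$. Suppose that the characteristic polynomial $\psi$ of $T$ splits over a field $F$, with roots $\alpha_j$ and eigenvectors $b_j$. For $v = \sum_j t_j b_j$ we have $(v, T^i v) = \sum_j t_j^2 (b_j, b_j) \alpha_j^i$. The Vandermonde determinant shows that $k(T) \leq n$. It also shows that if $v \in W_F$ is a non-zero solution of (\ref{eqn_quadrics}) with $k = n - 1$, then
\begin{equation}\label{eqn_vandermonde}
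t_j^2 (b_j, b_j) \psi'(\alpha_j) \text{ is non-zero and independent of } j.
\end{equation}

\begin{lemma}\label{lem_quadrics}
We have $\kappa(T) \leq k(T)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be admissible, let $a$ be its largest eigenvalue on $W_\bR$, and let $v \in W$ be a rational eigenvector for $a$. The eigenvalues occurring in $T^i v$ are at least $a - i$, and $v$ is orthogonal to all eigenspaces except that of $-a$. So $(v, T^i v) = 0$ for $i < 2a$, and therefore $2a \leq k(T) - 1$. The eigenvalues of $\lambda$ on $V$ are at most $2a$.
\end{proof}

Now let $W$ be the split space of dimension $n = 2g + 1$ used in \cite[\S 3]{Tho24}. By \cite[\S 4]{Tho24}, we can take $\cF$ to be the set of $\delta$-reduced inner products, for a fixed $\delta \in (1/2, 1)$. The reduced stable operators are then those returned by the algorithm given there. Following \cite{BG13}, call a stable $T \in V(\bQ)$ distinguished if there is an isotropic subspace $M \subset W$ of dimension $g$ with $TM \subset M^\perp$.

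\begin{proposition}
A reduced stable $T \in V(\bZ)$ satisfies $\| T \| \ll \Ht(T)^{2g+1}$. If it is not distinguished, then $\| T \| \ll \Ht(T)^{2g}$. Both exponents are best possible.
\end{proposition}

\begin{proof}
The first bound and its optimality follow from Proposition \ref{prop_witt}. Next, $T$ is distinguished if and only if $k(T) = 2g + 1$. Indeed, a non-zero solution $v$ of (\ref{eqn_quadrics}) with $k = 2g$ is a cyclic vector, by (\ref{eqn_vandermonde}), and we can take $M$ to be the span of $v, \dots, T^{g-1} v$. Conversely, given $M$, the quotient $M^\perp / M$ is a line. So the conditions $Tv \in M, \dots, T^{g-1} v \in M$, imposed in turn on $v \in M$, are $g - 1$ linear conditions, and a non-zero $v$ satisfying them solves (\ref{eqn_quadrics}) with $k = 2g$. The second bound now follows from Lemma \ref{lem_quadrics}.

By Theorem \ref{thm_bound}(2), it remains to find a stable $T$ with $k(T) \leq 2g \leq \kappa(T)$. Let $W' \subset W$ be a split non-degenerate subspace of dimension $2g$. Take a graded triple $(e, h, f)$ in $\frsl(W') \subset \frsl(W)$ with $e$ regular in $\frsl(W')$. Its slice $S \subset V$ has $w(S) = 2g$. It contains $e + \bQ f + \dots + \bQ f^{2g-1}$, so by Kostant's theorem it contains a rational operator $T'$ which vanishes on $(W')^\perp$ and has characteristic polynomial $\psi_0(x) = \prod_{j=1}^g (x^2 - j^2)$ on $W'$.

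An eigenvector $v \in W'$ of $-h/2$ with eigenvalue $g - \tfrac12$ satisfies $(v, (T')^i v) = 0$ for $i \leq 2g - 2$, as in the proof of Lemma \ref{lem_quadrics}. Let $b_\pm$ be eigenvectors of $T'$ with eigenvalues $\pm 1$. By (\ref{eqn_vandermonde}), applied to $W'$, the two numbers $(b_\pm, b_\pm) \psi_0'(\pm 1)$ agree modulo rational squares. The characteristic polynomial of $T'$ on $W$ is $\psi = x \psi_0$, and $\psi'(\pm 1) = \pm \psi_0'(\pm 1)$. Since $-1$ is not a square in $\bQ_3$, (\ref{eqn_vandermonde}) applied to $W$ shows that the system (\ref{eqn_quadrics}) for $T'$, with $k = 2g$, has no point in $\bP(W)(\bQ_3)$. By compactness, the same holds for all operators $3$-adically close to $T'$. Weak approximation gives such an operator $T \in S(\bQ)$ lying in the open set of Theorem \ref{thm_slices}(2).
\end{proof}

\section{Example: Genus one models of degree 5}\label{sec_quintics}

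We finish with the case left out of \cite{Fis12}. Let $G = \SL_5 \times \SL_5$, acting on the space $V$ of alternating $5 \times 5$ matrices $T = (T_{ij})$ of linear forms in $x_1, \dots, x_5$. Up to isogeny, this is the pair associated to a stable $\bZ/5\bZ$-grading in type $E_8$. The invariants are generated by $c_4$ and $c_6$, of degrees $20$ and $30$. When $c_4^3 \neq c_6^2$, the five $4 \times 4$ Pfaffians of $T$ cut out, as a scheme, a smooth genus one curve $C_T \subset \bP^4$ of degree $5$ \cite{Fis08}. Put $H(T) = \max(|c_4|^{1/4}, |c_6|^{1/6}) = \Ht(T)^5$.

\begin{proposition}
Let $T \in V(\bZ)$ be reduced, with $c_4^3 \neq c_6^2$. Then $\| T \| \ll H(T)^6$. If $C_T(\bQ) = \emptyset$, then $\| T \| \ll H(T)^{6/5}$.
\end{proposition}

\begin{proof}
The first bound is Theorem \ref{thm_bound}(1) with $d = 30$. Suppose that $C_T(\bQ) = \emptyset$; we must show that $\kappa(T) \leq 6$. By Riemann--Roch, every finite $\bQ$-subscheme of $C_T$ has degree divisible by $5$. This has three consequences, valid for every $G(\bQ)$-conjugate of $T$.
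\begin{enumerate}
\item[(a)] The forms $T_{12}, T_{13}, T_{14}, T_{15}$ are linearly independent. Otherwise they vanish on a rational line. Four of the Pfaffians vanish on this line, so it meets $C_T$ in a scheme of degree $2$.
\item[(b)] The forms $T_{12}, T_{13}, T_{23}$ are linearly independent. Otherwise they vanish on a rational plane. This plane meets $C_T$ in a finite scheme cut out by the maximal minors of a $3 \times 2$ matrix of linear forms, and such a scheme has degree $3$.
\item[(c)] The entries of the first two rows span all linear forms, and so do the $T_{ij}$ with $i, j \leq 4$. Otherwise $T$ has rank at most $2$ at a rational point.
\end{enumerate}
Let $\lambda$ be admissible for $T$. After conjugation, we can assume that it has eigenvalue $[ijk] = a_i + a_j + b_k$ on the basis vector with $x_k$ in position $(i, j)$, where $a_1 \leq \dots \leq a_5$, $b_1 \leq \dots \leq b_5$ and $\sum a_i = \sum b_k = 0$. If some entries of $T$ span a space of dimension at least $n$, then one of them involves an $x_k$ with $k \leq 6 - n$. We apply this to the four initial segments of the list in (a), to the list in (b), to the two sets in (c), and to the second of these sets with $T_{34}$ removed. We find that each of
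\[ [125], \quad [134], \quad [143], \quad [152], \quad [233], \quad [251], \quad [341], \quad [242] \]
is at least $-1$. The identity
\[ [125] + 6 [134] + 2 [143] + 3 [152] + 4 [233] + 4 [251] + 2 [341] + 3 [242] = -5 [455] \]
then gives $[455] \leq 5$. As $[455]$ is the largest eigenvalue of $\lambda$ on $V$, we get $\kappa(T) \leq 6$.
\end{proof}

\begin{remark}
Let $E$ be an elliptic curve over $\bQ$, and let $H_E = \max(|c_4|^{1/4}, |c_6|^{1/6})$ for a minimal Weierstrass equation. By the minimisation theorem of \cite{Fis13}, every element of the $5$-Selmer group of $E$ is represented by some $T \in V(\bZ)$ with $H(T) = H_E$. Hence every element of order $5$ in the Tate--Shafarevich group of $E$ has a model with integer coefficients of size $O(H_E^{6/5})$.
\end{remark}

\end{document}
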